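\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pY}{\mathsf{Y}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Universality from Acyclicity: Deterministic Vertex-Minor Universal Graphs of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deterministic Vertex-Minor Universal Graphs}
\institute{}
\maketitle

\begin{abstract}
A graph is $k$-vertex-minor universal if every graph on any $k$ of its vertices is a vertex-minor of it. We construct such graphs deterministically, in polynomial time, on $(1+o(1))\,k^2/(2\log_2 3)$ vertices. This improves on the explicit bound $O(k^4)$ and meets the counting lower bound, leading constant included. The associated graph states yield any stabilizer state on any $k$ qubits through Pauli measurements whose bases are computable in polynomial time. The proof uses acyclic rank certificates in Cartesian products to transfer universality from one fixed set of $k$ vertices to all such sets.
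\keywords{vertex-minor \and graph state \and explicit construction \and Cartesian product}
\end{abstract}

\section{Introduction}

\emph{Entanglement} in a quantum network often has to be distributed before anyone knows how it will be used. Suppose that $n$ parties hold one qubit each of a common state, and that $k$ of them later ask for a particular stabilizer state. Bravyi, Sharma, Szegedy and de Wolf~\cite{BSSW} began the study of such resources with requests for EPR pairs. For \emph{graph states} and Pauli measurements, the general request is a question about graphs~\cite{CMP,CCMPST}. The graph must be \emph{$k$-vertex-minor universal}: every graph on every set of $k$ of its vertices must be a vertex-minor of it.

Random graphs with this property need only $O(k^2)$ vertices, whereas the smallest explicit ones had $O(k^4)$. Whether a deterministic construction can reach quadratic order has remained open. This work gives one, and its leading constant is the best possible (Table~\ref{tab:main}).

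\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\caption{\textbf{Families of $k$-vertex-minor universal graphs.} Every such graph has more than $(k-2)^2/(2\log_2 3)\approx 0.315\,k^2$ vertices~\cite{CMP}.}\label{tab:main}
\centering
\begin{tabular}{|| c c c ||}
\hline
Resource graph state & ~Deterministic?~ & Number of qubits\\
\hline\hline
Random graph \cite{CMP} & no & $O(k^4\log k)$\\
\hline
Random bipartite graph \cite{CCMPST} & no & $(2+o(1))\,k^2$\\
\hline
$G(n,1/2)$ \cite{AFFMP} & no & $\approx 1.205\,k^2$\\
\hline\hline
Projective planes \cite{CCMPST} & yes & $O(k^4)$\\
\hline
Theorem~\ref{thm:main} (\textbf{new}) & yes & $(1+o(1))\,k^2/(2\log_2 3)$\\
\hline
\end{tabular}
\end{table}

Claudet, Mhalla and Perdrix~\cite{CMP} introduced vertex-minor universality and proved the lower bound. Cautr\`es, Claudet, Mhalla, Perdrix, Savin and Thomass\'e~\cite{CCMPST} obtained both the first quadratic existence bound and the explicit quartic one; theirs is the work closest to ours. Ascoli, Frederickson, Frederickson, McFarland and Post~\cite{AFFMP} then showed that almost all graphs of suitable quadratic order are universal, and Chao and Xu~\cite{CX} treated other edge densities.

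One step of our proof has a parallel in the work of Cam, Gavoille, Le~Borgne and Martiel~\cite{CGLBM} on deterministic graphs of large rank-width. Following Jel\'inek~\cite{Jelinek}, they certify the rank of a cut by a \emph{directed acyclic matching}. In a Cartesian product they form two candidate matchings, one inside the sections and one along the coordinate copies, and keep the larger.

Universality asks more of a certificate. It has to cover \emph{every} requested vertex, and it has to leave almost all of the graph undisturbed. We obtain both properties by placing a polynomial, instead of a single edge, on each line of a product. Columns and rows can then be used together, in an acyclic order, and outside a few crowded blocks the columns suffice.

\subsection{Main technical results}

A \emph{port graph} is a graph $S$ with a distinguished independent set $P$ of \emph{ports}. The components of $S-P$ are its \emph{gadgets}. Informally, $S$ is \emph{$r$-resilient} if, after any $r$ gadgets are deleted, measuring the others can still create every graph on $P$. Section~\ref{sec:ports} gives the precise definition. Throughout, $k$ is sufficiently large and
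\[
 m=\lceil k^{15/8}\rceil .
\]
Our first theorem says that it is enough to serve one fixed set of $k$ vertices.

\begin{theorem}\label{thm:transfer}
Let $S$ be an $m$-resilient port graph with $k$ ports and at most $k^2$ vertices. From $S$ one can construct, in deterministic polynomial time, a $k$-vertex-minor universal graph with $|V(S)|+O(m\log^2k)$ vertices.
\end{theorem}

A measured qubit has three possible Pauli bases, so it can specify at most $\log_2 3$ bits of the target graph. The second theorem attains this rate.

\begin{theorem}\label{thm:ports}
An $m$-resilient port graph with $k$ ports and $(1+o(1))\,k^2/(2\log_2 3)$ vertices can be constructed in deterministic time polynomial in $k$.
\end{theorem}

Together they give the main result.

\begin{theorem}\label{thm:main}
For every sufficiently large $k$, one can construct in deterministic time polynomial in $k$ a $k$-vertex-minor universal graph $G_k$ with
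\[
 |V(G_k)|=(1+o(1))\,\frac{k^2}{2\log_2 3}\,.
\]
Given a graph $H$ on any $k$ vertices of $G_k$, Pauli measurements that turn $\ket{G_k}$ into $\ket{H}$, up to single-qubit Clifford gates, can be computed in polynomial time.
\end{theorem}

\section{Preliminary Notions}

Graphs are finite and simple, and their vertices are labelled. Matrices and ranks are over $\FF_2$ unless another field is named. We view a graph on a set $P$ as a binary vector indexed by the pairs of $P$, so that graphs can be added.

\subsection{Vertex-minors and measurements}

\emph{Local complementation} at a vertex complements the subgraph induced by its neighbours. A \emph{vertex-minor} is obtained by local complementations and vertex deletions.

We identify a state on a set $V$ of qubits with its amplitude function $\FF_2^V\to\mathbb{C}$, up to a nonzero scalar. The graph state $\ket{G}$ is $x\mapsto(-1)^{e_G(x)}$, where $e_G(x)$ counts the edges inside the support of $x$. Three operations remove a variable $x_v$:
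\begin{itemize}
\item $\pZ$ sets $x_v=0$;
\item $\pX$ sums over $x_v$;
\item $\pY$ multiplies by $\mathrm{i}^{x_v}$ and sums over $x_v$.
\end{itemize}
Each projects the qubit onto an eigenvector of the Pauli operator of the same name.

A nonzero Pauli projection of a graph state is local Clifford equivalent to the state of a vertex-minor~\cite[Proposition~1]{HEB}. Moreover, two graph states are local Clifford equivalent exactly when their graphs are related by local complementations~\cite{VDD}. Induction gives the following known fact (see also~\cite{CCMPST}).

\begin{lemma}\label{lem:measure}
If single-qubit Clifford gates and operations $\pX,\pY,\pZ$ turn $\ket{G}$ into a nonzero multiple of $\ket{H}$, then $H$ is a vertex-minor of $G$.
\end{lemma}

A \emph{phase with matrix $N$}, where $N$ is symmetric, is a nowhere-zero function $\varphi$ on $\FF_2^P$ such that
\[
 \varphi(x+x')\,\varphi(0)=(-1)^{x^{\tr}Nx'}\varphi(x)\,\varphi(x')\qquad\text{for all }x,x'.
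\]
The function $(-1)^{e_H(x)}$ is a phase whose matrix is the adjacency matrix of $H$. The function $\mathrm{i}^{x_p}$ is a phase whose matrix has a single $1$, in position $(p,p)$. Multiplying phases adds their matrices, and composing with a linear map $L$ replaces $N$ by $L^{\tr}NL$.

A phase with matrix $0$ is a multiple of a character. Hence, if the matrices of two phases agree off the diagonal, one phase becomes a multiple of the other under gates $\mathrm{i}^{d_px_p}$ with $d_p\in\mathbb{Z}_4$. These gates are single-qubit Clifford gates.

\subsection{Port graphs}\label{sec:ports}

Let $S$ be a port graph with ports $P$ and set of \emph{inner} vertices $U=V(S)\setminus P$. Write $A$ for the adjacency matrix of $S[U]$, and $B$ for the $U\times P$ adjacency matrix.

A \emph{pattern} is a map $\pi:U\to\{\pX,\pY,\pZ\}$. Let $U_\pi$ be the set of vertices not labelled $\pZ$. Let $N_\pi$ be $A[U_\pi]$ with a $1$ added on the diagonal at each vertex labelled $\pY$. The pattern is \emph{regular} if $N_\pi$ is invertible, the empty matrix counting as invertible. In that case, let $M_\pi$ be $N_\pi^{-1}$ padded with zeros to a $U\times U$ matrix. The \emph{effect} of $\pi$ is the graph on $P$ given by the off-diagonal entries of $B^{\tr}M_\pi B$.

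\begin{lemma}\label{lem:effect}
Applying a regular pattern $\pi$ to $\ket{S}$ leaves a phase on $\FF_2^P$ with matrix $B^{\tr}M_\pi B$.
\end{lemma}

\begin{proof}
For $z\in\FF_2^{U_\pi}$ put $\varphi(z)=(-1)^{e_{S[U_\pi]}(z)}\prod_{\pi(v)=\pY}\mathrm{i}^{z_v}$. This is a phase with matrix $N_\pi$, and $\varphi(0)=1$. The pattern leaves the function $x\mapsto\widehat\varphi((Bx)|_{U_\pi})$, where $\widehat\varphi(w)=\sum_z\varphi(z)(-1)^{z\cdot w}$. We have
\[
 \varphi(z)(-1)^{z\cdot w}=\varphi(z+N_\pi^{-1}w)/\varphi(N_\pi^{-1}w),
\]
so $\widehat\varphi(w)=\widehat\varphi(0)/\varphi(N_\pi^{-1}w)$. The Fourier transform $\widehat\varphi$ is not identically zero, so $\widehat\varphi(0)\neq0$. Thus $\widehat\varphi$ is a phase with matrix $N_\pi^{-1}$.\qed
\end{proof}

Effects add over the gadgets, and the all-$\pZ$ pattern has empty effect. If a gadget is a single vertex, then $\pY$ has as its effect the clique on the neighbours of that vertex.

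We call $S$ \emph{complete} if every graph on $P$ is the effect of a regular pattern. We call $S$ \emph{$r$-resilient} if it stays complete whenever at most $r$ gadgets are deleted.

\subsection{Directed acyclic matchings}

We use the triangular argument of \cite[Lemma~2]{Jelinek} (see also~\cite{CGLBM}), with a set of vectors in place of each matched edge.

\begin{lemma}\label{lem:acyclic}
Let $\Gamma=\Gamma_1\oplus\dots\oplus\Gamma_r$ be a vector space, and let $\cA_i\subseteq\Gamma$ be a set that projects onto $\Gamma_i$. Draw an arc $i\to j$, for $i\ne j$, if some element of $\cA_i$ has a nonzero component in $\Gamma_j$. If this digraph is acyclic, then $\cA_1+\dots+\cA_r=\Gamma$.
\end{lemma}

\begin{proof}
Order the indices so that every arc goes forward. In this order, choose an element of $\cA_i$ that brings the $\Gamma_i$-component of the running sum to its target value. No later choice changes that component.\qed
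\end{proof}

\subsection{From field elements to bits}

Let $s=2\lceil\log_2(2k)\rceil$ and $F=\FF_{2^s}$. Then $|F|\ge4k^2$, and $F$ has a subfield $F_0$ of order $2^{s/2}\ge 2k$. Fix an $\FF_2$-basis $\omega_1,\dots,\omega_s$ of $F$, and write $[u]_a$ for the $a$-th coordinate of $u\in F$. Let $\Lambda$ consist of the $s(s+1)/2$ linear forms $[u]_a$ and $[u]_a+[u]_{a'}$ with $a<a'$. Part (a) below says that they define an intersecting code in the sense of~\cite{CL}.

\begin{lemma}\label{lem:forms}
\textup{(a)} If $u,u'\in F$ are nonzero, then $\lambda(u)=\lambda(u')=1$ for some $\lambda\in\Lambda$.

\noindent\textup{(b)} If $\sum_j u_ju'_j\ne0$ in $F$, then $\sum_j\lambda(u_j)\lambda(u'_j)=1$ for some $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
(a) If $u$ and $u'$ have a common nonzero coordinate, take it. Otherwise add a nonzero coordinate of $u$ to a nonzero coordinate of $u'$.

(b) Put $c_{aa'}=\sum_j[u_j]_a[u'_j]_{a'}$. If the sum vanishes for every $\lambda$, then $c_{aa}=0$ and $c_{aa'}+c_{a'a}=0$ for all $a,a'$. Hence $\sum_ju_ju'_j=\sum_{a,a'}c_{aa'}\omega_a\omega_{a'}=0$.\qed
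\end{proof}

\section{Obtaining Universality from Resilience}\label{sec:transfer}

This section proves Theorem~\ref{thm:transfer}. Call the $k$ requested vertices \emph{terminals}. We impose parity constraints on the state of $S$. For any choice of terminals, measurements will reduce these constraints to a linear bijection between the terminals and the ports, while damaging few gadgets. Set
\[
 \tau=\lceil\sqrt{k}\,\rceil,\qquad \ell=\lceil k^{2/3}\rceil ,
\]
so that $\tau^2\ge k$ and $\ell\ge4\tau$.

\subsection{A code on a Cartesian product}

A \emph{block} is a copy of $\{1,\dots,\ell\}\times\{1,\dots,\ell\}$. Its element $(i,j)$ is the \emph{cell} in column $i$ and row $j$. It is a \emph{control cell} if $i\le2\tau$ or $j\le\tau$. Identify $1,\dots,\ell$ with distinct elements of $F$. Let $\cB$ be the space of functions
\[
 f(i,j)=g_i(j)+h_j(i),
\]
where all $g_i$ and $h_j$ are polynomials over $F$ of degree less than $\tau$. This is the dual of a product of two generalized Reed--Solomon codes~\cite{MS}. Columns play the part of the sections of~\cite{CGLBM}, and rows that of the coordinate copies.

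\begin{lemma}\label{lem:block}
\textup{(a)} On any set of at most $k$ cells, the words of $\cB$ take all possible values.

\noindent\textup{(b)} Let $I$ be a set of columns containing at most $\tau$ of the first $2\tau$ columns. If $f\in\cB$ vanishes on all control cells outside $I$, then it vanishes on all cells outside $I$. In particular, $f$ is determined by its values on the control cells.
\end{lemma}

\begin{proof}
(a) Call a column crowded if it holds more than $\tau$ of the given cells. There are fewer than $\tau$ crowded columns. The row polynomials $h_j$ can therefore take arbitrary values in the crowded columns. The polynomials $g_i$ of the other columns can take arbitrary values on the remaining given cells, and they do not affect the crowded columns. Lemma~\ref{lem:acyclic} applies, with the only possible arc going from the first family to the second.

(b) Choose a set $I_0$ of $\tau$ columns outside $I$ among the first $2\tau$. All their cells are control cells, so $f$ vanishes on them. Fix a column $i\notin I$. By interpolation, there are $c_a\in F$ such that $h(i)=\sum_{a\in I_0}c_ah(a)$ for every polynomial $h$ of degree less than $\tau$. Therefore
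\[
 f(i,j)=f(i,j)-\sum_{a\in I_0}c_af(a,j)=g_i(j)-\sum_{a\in I_0}c_ag_a(j).
\]
This polynomial in $j$ has degree less than $\tau$ and vanishes at $j=1,\dots,\tau$, so it is zero.\qed
\end{proof}

\subsection{The construction}

Let $S$ be as in Theorem~\ref{thm:transfer}, with port set $P$. Fix a set $\Sigma\subseteq F$ of $3m$ points.

\paragraph{Vertices.}
For each $(\beta,\lambda)\in\Sigma\times\Lambda$, create a new vertex, called a \emph{linker}. Give every cell $s$ numbered slots. Place the linkers and the inner vertices of $S$ in distinct slots of non-control cells, using as few blocks as possible. Fill the unused slots of non-control cells with new \emph{dummy} vertices, and all slots of control cells with new \emph{control} vertices. The ports occupy no slot. Let $V$ be the resulting vertex set. We regard $S$ as a graph on $V$ in which the new vertices are isolated.

The linkers alone need at least $m$ cells, so there are at least $m/\ell^2\ge\tau$ blocks. At least $3/8$ of the cells of a block are non-control cells, so there are $O(k^2/(s\ell^2))$ blocks. Each has at most $3\tau\ell$ control cells. Hence there are $O(k^{11/6})$ control vertices, and at most $m$ control cells. There are fewer than $s\ell^2$ dummies, and $O(ms^2)$ linkers. Thus
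\[
 |V|=|V(S)|+O(m\log^2k).
\]

\paragraph{Parity constraints.}
Let $\cC$ be the direct sum of one copy of $\cB$ for each block. Choose distinct elements of $F\setminus\Sigma$: an element $\alpha_c$ for each control cell $c$, and an element $\beta_p$ for each port $p$. For $f\in\cC$, put
\[
 E_f(\beta)=\sum_{c\text{ control}}\frac{f(c)}{\beta-\alpha_c}\,.
\]
If $f\neq0$, then $f$ is nonzero on some control cell by Lemma~\ref{lem:block}(b). So $E_f$ is a nonzero rational function whose numerator has degree less than $m$, and
\begin{equation}\label{eq:zeros}
 f\ne0\quad\Longrightarrow\quad E_f\text{ has fewer than $m$ zeros in }\Sigma .
\end{equation}
Define $y^f\in\FF_2^V$ by
\[
 y^f_v=\begin{cases}
 [E_f(\beta_v)]_1 & \text{if $v$ is a port},\\
 [f(c)]_a+\lambda(E_f(\beta)) & \text{if $v$ is the linker $(\beta,\lambda)$, in slot $a$ of cell $c$},\\
 [f(c)]_a & \text{if $v$ is any other vertex, in slot $a$ of cell $c$}.
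 \end{cases}
\]
The map $f\mapsto y^f$ is $\FF_2$-linear. Let $\cY$ be its image. Our resource state is
\begin{equation}\label{eq:state}
 \Psi(x)=\one[x\in\cY^\perp]\cdot(-1)^{e_S(x)}.
\end{equation}

\paragraph{The graph.}
A word of $\cY$ is determined by its entries on the control vertices. So Gaussian elimination finds a set $J$ of control vertices such that the restriction map $\cY\to\FF_2^J$ is bijective. For $j\in J$, let $y^{(j)}\in\cY$ be the word that restricts to the $j$-th unit vector. Let $G$ be $S$ together with all edges $jv$ such that $j\in J$, $v\notin J$ and $y^{(j)}_v=1$.

No edge of $S$ meets $J$. A Hadamard gate at $j\in J$ therefore turns the factor of $\ket G$ contributed by the edges at $j$ into the constraint $x\cdot y^{(j)}=0$. So Hadamard gates on $J$ turn $\ket G$ into $\Psi$. The whole construction takes polynomial time.

\subsection{Linking the terminals to the ports}

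Fix a set $K\subseteq V$ of $k$ terminals. Put $K'=K\setminus P$ and $P'=P\setminus K$. These sets have the same size, say $\kappa$.

A block is \emph{heavy} if it contains more than $\tau$ terminals, and \emph{light} otherwise. Fewer than $\tau$ blocks are heavy, so some block is light. In one light block, choose $\tau$ \emph{spare} columns that have index greater than $2\tau$ and contain no terminal. This is possible because $\ell\ge4\tau$.

A cell, and every vertex in it, is \emph{active} if it lies in a heavy block, in a column containing a terminal, or in a spare column. All vertices of $K'$ are active. The number of active vertices is at most
\begin{equation}\label{eq:active}
 s\bigl(\tau\ell^2+(k+\tau)\ell\bigr)=O(k^{11/6}\log k),
\end{equation}
which is at most $m$. Let $\cC_0$ be the space of all $f\in\cC$ that vanish on every inactive cell.

\begin{lemma}\label{lem:local}
\textup{(a)} A word $f\in\cC$ lies in $\cC_0$ if and only if $y^f$ vanishes on all inactive control vertices.

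\noindent\textup{(b)} The maps $f\mapsto y^f|_{K'}$ and $f\mapsto y^f|_{P'}$ send $\cC_0$ onto $\FF_2^{K'}$ and $\FF_2^{P'}$, respectively.
\end{lemma}

\begin{proof}
(a) Heavy blocks have no inactive cells. In a light block, at most $\tau$ of the first $2\tau$ columns are active, so Lemma~\ref{lem:block}(b) applies.

(b) The polynomials of the spare columns take arbitrary values on the $\tau^2\ge k$ control cells of these columns. Every square submatrix of the Cauchy matrix $(1/(\beta-\alpha_c))$ is invertible. Hence words supported on the spare columns give $E_f$ arbitrary values at any $k$ points of $\Sigma\cup\{\beta_p:p\in P\}$. This proves the claim for $P'$.

Let $\Sigma_K$ be the set of points $\beta$ such that some linker $(\beta,\lambda)$ is a terminal. To each $f\in\cC_0$ associate two vectors: its bits $[f(c)]_a$ in the slots of $K'$, and the values of $E_f$ on $\Sigma_K$.

The first vector can be prescribed. In a heavy block, use Lemma~\ref{lem:block}(a). In a light block, use the polynomials of the columns containing terminals, as each such column contains at most $\tau$ of them. The second vector can be prescribed by words on the spare columns, and these words do not change the first vector.

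By Lemma~\ref{lem:acyclic}, both vectors can be prescribed at once. Take the second to be zero. Then $y^f|_{K'}$ equals the first, which is arbitrary.\qed
\end{proof}

The next step is in the spirit of Tutte's linking theorem~\cite{Tutte}. Here a greedy argument suffices.

\begin{lemma}\label{lem:link}
There is a set $T$, consisting of all inactive control vertices and some inactive linkers, such that the space
\[
 \cD=\{f\in\cC: y^f|_T=0\}
\]
is contained in $\cC_0$, and both maps of Lemma~\ref{lem:local}(b) are bijective on $\cD$.
\end{lemma}

\begin{proof}
Start with the inactive control vertices. By Lemma~\ref{lem:local}, $\cD=\cC_0$ and both maps are onto. Suppose that at some stage both maps are onto and $\dim_{\FF_2}\cD>\kappa$. Then there are nonzero $f,f'\in\cD$ with $y^f|_{K'}=0$ and $y^{f'}|_{P'}=0$.

By Eq.~\eqref{eq:active}, at most $m$ points of $\Sigma$ have an active linker. By Eq.~\eqref{eq:zeros}, fewer than $2m$ points of $\Sigma$ are zeros of $E_f$ or of $E_{f'}$. Choose $\beta\in\Sigma$ of neither kind. Lemma~\ref{lem:forms}(a) gives $\lambda$ with $\lambda(E_f(\beta))=\lambda(E_{f'}(\beta))=1$. The linker $v=(\beta,\lambda)$ is inactive, so $f$ and $f'$ vanish on its cell. Hence $y^f_v=y^{f'}_v=1$.

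Add $v$ to $T$. The dimension of $\cD$ drops by one. The first map stays onto, because adding $f$ to a word changes its entry at $v$ and none of its entries on $K'$. The second map stays onto by the same argument with $f'$. Repeat until $\dim_{\FF_2}\cD=\kappa$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:transfer}]
Let $H$ be a graph on $K$. By Lemma~\ref{lem:measure}, it suffices to obtain $\ket H$ from the state $\Psi$ of Eq.~\eqref{eq:state}. Let $U$ be the union of the gadgets of $S$ that contain no active vertex. This omits at most $m$ gadgets, so $S[P\cup U]$ is complete. The sets $T$, $U$, $K'$ and $P$ are pairwise disjoint.

\paragraph{Linking.}
Apply $\pX$ to $T$. No edge of $S$ meets $T$, so only the indicator in Eq.~\eqref{eq:state} is summed. The projection of $\cY^\perp$ to $V\setminus T$ is the orthogonal complement of the words of $\cY$ that vanish on $T$, and all fibres of this projection have the same size. So the remaining constraints are $x\cdot y^f=0$ for $f\in\cD$.

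Apply $\pZ$ to every remaining vertex outside $U\cup K'\cup P$. For $f\in\cD\subseteq\cC_0$, the word $y^f$ vanishes on $U$. The constraints therefore become
\[
 y^f|_{K'}\cdot x_{K'}=y^f|_P\cdot x_P\qquad(f\in\cD).
\]
Since $f\mapsto y^f|_{K'}$ is bijective, they say that $x_{K'}=Lx_P$ for some matrix $L$. Since $f\mapsto y^f|_{P'}$ is bijective, the $K'\times P'$ submatrix of $L$ is invertible. Hence
\[
 \Phi:\FF_2^P\to\FF_2^K,\qquad \Phi(x_P)=(x_{K\cap P},\,Lx_P)
\]
is a linear bijection.

\paragraph{Writing the target.}
The vertices of $K'$ are active, so no edge of $S$ joins $K'$ to $U$. The current state is thus
\[
 \one[x_{K'}=Lx_P]\cdot\varphi_0(x_P)\cdot(-1)^{e_{S[P\cup U]}(x_P,x_U)},
\]
where $\varphi_0(x_P)=(-1)^{e_{S[P\cup K']}(x_P,Lx_P)}$ is a phase. The function $\varphi_1(x_P)=(-1)^{e_H(\Phi(x_P))}$ is also a phase.

By completeness, some regular pattern on $U$ has as its effect the off-diagonal part of the matrix of $\varphi_0\varphi_1$. Apply this pattern. By Lemma~\ref{lem:effect}, the indicator is now multiplied by a phase whose matrix agrees with that of $\varphi_1$ off the diagonal. Single-qubit Clifford gates on the ports then give
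\[
 \one[x_{K'}=Lx_P]\cdot(-1)^{e_H(\Phi(x_P))}.
\]

\paragraph{Removing the ports.}
Apply $\pX$ to $P'$. For each $x_K$, exactly one value of $x_{P'}$ satisfies the constraint, and for that value $\Phi(x_P)=x_K$. The result is $(-1)^{e_H(x_K)}$.\qed
\end{proof}

\section{Resilient Port Graphs}\label{sec:resilient}

We now prove Theorem~\ref{thm:ports}. As in code concatenation~\cite{Forney}, we find a small optimal object by exhaustive search and use many copies of it.

\begin{lemma}\label{lem:module}
For every $t\ge2$, there is a complete port graph with $t$ ports and $t^2/(2\log_2 3)+O(t\log t)$ inner vertices. Such a graph, with a pattern for each effect, can be found in deterministic time $2^{O(t^4)}$.
\end{lemma}

The proof is in Appendix~\ref{app:module}. We call this port graph a \emph{module}.

Deleting a gadget may ruin a module. To control the affected pairs again, we add single-vertex gadgets, each of which can toggle a clique, as in~\cite{CCMPST}. We choose their neighbourhoods using a Bose--Chowla Sidon set~\cite{BC} and the Vandermonde argument of sparse interpolation~\cite{BT}.

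\begin{lemma}\label{lem:repair}
Let $|P|=k$ and $m\le m'\le k^2$. One can compute in polynomial time a list of $3m'|\Lambda|$ subsets of $P$ with the following property. Remove any $m$ or fewer entries of the list, and let $Q_0$ be any set of at most $m'$ pairs of $P$. Then the cliques on the remaining subsets, restricted to $Q_0$, span $\FF_2^{Q_0}$.
\end{lemma}

\begin{proof}
Choose $\xi\in F\setminus F_0$ and distinct $a_p\in F_0$ for $p\in P$. Put $\gamma_p=\xi+a_p$. The product
\[
 \gamma_p\gamma_{p'}=\xi^2+(a_p+a_{p'})\xi+a_pa_{p'}
\]
determines $a_p+a_{p'}$ and $a_pa_{p'}$. So distinct pairs $\{p,p'\}$ have distinct products.

Fix distinct $z_0,\dots,z_{3m'-1}\in F$. Let $R_p$ be the polynomial of degree less than $m'$ with $R_p(z_j)=\gamma_p^{\,j}$ for $0\le j<m'$. For $0\le j<3m'$ and $\lambda\in\Lambda$, put in the list the set
\[
 P_{j,\lambda}=\{p\in P:\lambda(R_p(z_j))=1\}.
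\]

It suffices to show that every nonempty $Q\subseteq Q_0$ has an odd number of its pairs inside some remaining set. Let $R_Q=\sum_{\{p,p'\}\in Q}R_pR_{p'}$. For $0\le j<m'$, we have
\[
 R_Q(z_j)=\sum_{\{p,p'\}\in Q}(\gamma_p\gamma_{p'})^j .
\]
These are power sums of at most $m'$ distinct elements. A Vandermonde matrix with distinct nodes is invertible, so they are not all zero. Thus $R_Q\ne0$, and $R_Q$ has at most $2m'-2$ roots.

At most $m\le m'$ indices $j$ have lost one of their sets. So there is an index $j$ that has lost none and satisfies $R_Q(z_j)\ne0$. By Lemma~\ref{lem:forms}(b), some $\lambda$ satisfies
\[
 \sum_{\{p,p'\}\in Q}\lambda(R_p(z_j))\,\lambda(R_{p'}(z_j))=1 .
\]
The left side is the parity of the number of pairs of $Q$ inside $P_{j,\lambda}$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ports}]
\emph{Construction.}
Let $t=\lfloor(\log_2k)^{1/4}\rfloor$, so that the module of Lemma~\ref{lem:module} is found in time polynomial in $k$. Let $u$ be the least prime with $u\ge k/t$. Then $u>t$, and $u=(1+o(1))k/t$ by the prime number theorem.

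Identify the $k$ ports with elements of $\{1,\dots,t\}\times\mathbb{Z}_u$. For $a,b\in\mathbb{Z}_u$, consider the line $\{(i,a+ib):1\le i\le t\}$. Two ports with different first coordinates lie on exactly one line. Add the following inner vertices.
\begin{itemize}
\item For each line, add a copy of the module whose ports are the points of the line. Delete the points that are not ports; the copy is still complete on the others.
\item For each pair of ports with the same first coordinate, add one vertex adjacent to just these two ports.
\item For each set in the list of Lemma~\ref{lem:repair}, with $m'=mt^2$, add a \emph{repair vertex} adjacent to exactly that set.
\end{itemize}
Call the objects of the first two kinds \emph{pieces}. Every pair of ports belongs to exactly one piece. The effects of a piece are exactly the graphs formed from its own pairs.

\paragraph{Acyclicity.}
Delete at most $m$ gadgets. At most $m$ pieces lose a vertex, and we apply $\pZ$ to what remains of them. Let $Q_0$ be the set of their pairs, so that $|Q_0|\le m'$.

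By Lemma~\ref{lem:repair}, the surviving repair vertices can produce any values on $Q_0$. The intact pieces can produce any values on the other pairs, and they do not affect $Q_0$. By Lemma~\ref{lem:acyclic}, every graph on $P$ is an effect. So the port graph is $m$-resilient.

\paragraph{Counting.}
The number of vertices is at most
\[
 k+u^2\Bigl(\frac{t^2}{2\log_2 3}+O(t\log t)\Bigr)+t\binom u2+O(mt^2s^2)
 =(1+o(1))\frac{k^2}{2\log_2 3}\,.
\]
The lower bound of~\cite{CMP}, applied through Theorem~\ref{thm:transfer}, shows that it is not asymptotically smaller.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The port graph of Theorem~\ref{thm:ports} has at most $k^2$ vertices, and $m\log^2k=o(k^2)$. So Theorem~\ref{thm:transfer} gives $G_k$.

Given $K$ and $H$, the active cells are read off from $K$. The set $T$, the matrix $L$ and the pattern on the repair vertices are found by linear algebra over $\FF_2$. The pattern on each module is looked up in the table of Lemma~\ref{lem:module}. The gates on the ports are determined by the values of the resulting phase at $0$ and at the unit vectors, and these can be computed gadget by gadget. All of this takes polynomial time. Finally, a Clifford gate followed by a Pauli measurement is again a Pauli measurement.\qed
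\end{proof}

\section{Quantum States Applications and Discussion}

\subsection{Stabilizer state generation}

Every stabilizer state is local Clifford equivalent to a graph state, which can be computed efficiently~\cite{VDD}. Our proof fixes one outcome of each measurement. Any other possible outcome changes the final state only by Pauli operators, which the stabilizer formalism computes in polynomial time. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
There is a deterministically constructible graph state on $(1+o(1))\,k^2/(2\log_2 3)$ qubits from which any stabilizer state on any $k$ qubits can be produced with certainty. The protocol uses one round of single-qubit Pauli measurements, polynomial-time classical processing, and single-qubit Clifford corrections.
\end{corollary}

\subsection{Relation to rank-width}

The cut-rank of a set $X$ is the rank of the adjacency matrix between $X$ and its complement. Local complementation preserves it, and deleting a vertex outside $X$ cannot increase it~\cite{Oum}. In a $k$-vertex-minor universal graph, every set $X$ of at most $k/2$ vertices can be matched to vertices outside $X$ in a vertex-minor. Such a set must therefore have cut-rank $|X|$.

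A vertex together with its neighbours never has full cut-rank. So the bounded-degree graphs of~\cite{CGLBM} are not $k$-vertex-minor universal for large $k$, even though their rank-width is linear. The resemblance to our construction lies in the form of their certificates, and not in the graphs themselves.

\subsection{Final remarks}

The exhaustive search is needed only for the leading constant. If every pair of ports receives its own single-vertex gadget, the same proof gives a purely algebraic family of order $(1/2+o(1))k^2$. This is already below the probabilistic bounds in Table~\ref{tab:main}.

The result is asymptotic, and its error term decays slowly because the modules have only $(\log_2 k)^{1/4}$ ports. Can modules of optimal rate be described without a search, so that the relative error becomes polynomially small? Also, the lower bound of~\cite{CMP} concerns vertex-minors, and hence Pauli measurements. We make no optimality claim for protocols that use other local measurements.

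\paragraph{AI disclosure.} This manuscript, including its proofs, was produced by an AI model. The proofs have not been checked by computer.

\appendix

\section{Deferred proof: modules of optimal rate}\label{app:module}

We prove Lemma~\ref{lem:module}. Put $b=\binom t2$, and let $g$ be the least positive integer with
\begin{equation}\label{eq:g}
 3^{g-1}\ge2^b(2g+1)^{4t+2}.
\end{equation}
Then $g=b/\log_2 3+O(t\log t)$. We choose the inner matrix $A$ on $g$ vertices, then the $g\times t$ matrix $B$, and finally add a few more vertices. Distances between patterns are Hamming distances.

\paragraph{Many regular patterns.}
Let $A$ be the adjacency matrix of a uniformly random graph, and fix a pattern $\pi$. For nonzero $z\in\FF_2^{U_\pi}$, the vector $A[U_\pi]z$ is uniform on $z^\perp$. So $N_\pi z=0$ with probability at most $2^{1-|U_\pi|}$, and the expected number of nonzero kernel vectors of $N_\pi$ is at most $2$. Nullity at least $2$ gives at least three such vectors, so it has probability at most $2/3$. Fix an $A$ for which at least $3^{g-1}$ patterns have nullity at most $1$.

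A pattern of nullity $1$ is at distance $1$ from a regular pattern. Indeed, let $z$ span the kernel of $N_\pi$, pick $v$ with $z_v=1$, and relabel $v$ by $\pZ$. Let $z'$ be a kernel vector of the smaller matrix, extended by $z'_v=0$. Then $N_\pi z'$ is supported on $v$. Since $z^{\tr}N_\pi z'=0$, we get $N_\pi z'=0$. As $z'_v=0$, this forces $z'=0$.

Take a maximal family of regular patterns at pairwise distance at least $4t+2$. Every pattern of nullity at most $1$ is within distance $4t+2$ of the family. A ball of this radius has at most $(2g+1)^{4t+2}$ elements. By Eq.~\eqref{eq:g}, the family contains a subfamily $\Pi$ of exactly $2^b$ patterns.

\paragraph{Distance gives rank.}
Let $\pi,\pi'$ be regular patterns at distance $d$. We claim that $M_\pi+M_{\pi'}$ has rank at least $d$.

For $w\in\FF_2^g$, put $z=M_\pi w$ and $w'=Az+w$. At each vertex $v$ we have $z_v=0$, $w'_v=0$ or $z_v=w'_v$, according as $\pi(v)$ is $\pZ$, $\pX$ or $\pY$. These equations define the three lines through the origin of $\FF_2^2$.

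If $M_\pi w=M_{\pi'}w$, then each $(z_v,w'_v)$ lies on the lines of both patterns. So it is zero at the $d$ vertices where the patterns differ, and $(z,w')$ lies in a fixed space of dimension $g-d$. The pair $(z,w')$ determines $w$. Hence the kernel of $M_\pi+M_{\pi'}$ has dimension at most $g-d$, as claimed.

\paragraph{Many distinct effects.}
Let the columns $B_1,\dots,B_t$ of $B$ be independent and uniformly random. Fix distinct $\pi,\pi'\in\Pi$. The symmetric matrix $\Delta=M_\pi+M_{\pi'}$ has rank at least $4t+2$. The two effects coincide exactly when $B_i^{\tr}\Delta B_j=0$ for all $i<j$. This event has probability
\[
 2^{-b}\sum_W\mathbb{E}\,(-1)^{q_W(B)},\qquad q_W(B)=\sum_{i<j}W_{ij}B_i^{\tr}\Delta B_j,
\]
where $W$ ranges over the adjacency matrices of graphs on $t$ vertices.

The polar form of the quadratic form $q_W$ has matrix $W\otimes\Delta$. For any quadratic form $q$ over $\FF_2$, the quantity $|\mathbb{E}(-1)^{q}|^2=\mathbb{E}_{x,h}(-1)^{q(x+h)+q(x)}$ is at most the probability that $h$ lies in the radical of the polar form. So if $W$ has rank $\rho$, then
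\[
 |\mathbb{E}\,(-1)^{q_W(B)}|\le2^{-\rho(2t+1)}.
\]
At most $2^{2\rho t}$ matrices of size $t\times t$ have rank $\rho$, since each is a product of a $t\times\rho$ matrix and a $\rho\times t$ matrix. The probability of a coincidence is therefore at most $2^{-b}\sum_{\rho\ge0}2^{-\rho}=2^{1-b}$.

It follows that, for some $B$, at most $2^b+2^{2b}\cdot2^{1-b}=3\cdot2^b$ ordered pairs in $\Pi\times\Pi$ have equal effects. By the Cauchy--Schwarz inequality, at least $2^b/3$ of the $2^b$ graphs on the ports are then effects.

\paragraph{All effects.}
We finish with the greedy translation argument for covering codes~\cite{CHLL}. Let $\mathcal{M}$ be the set of graphs that are not yet effects, and let $\mu$ be its density. For a uniformly random graph $H$ on the ports, $\mathcal{M}\cap(\mathcal{M}+H)$ has expected density $\mu^2$. Fix an $H$ for which the density is at most $\mu^2$.

The graph $H$ is a sum of at most $t$ stars, and each star is a sum of two cliques. Add one single-vertex gadget for each of these at most $2t$ cliques. Labelling all of them $\pY$ adds $H$ to any effect, and labelling all of them $\pZ$ adds nothing. So the new density of non-effects is at most $\mu^2$.

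Initially $\mu\le2/3$. After $\lceil\log_2(2b)\rceil$ rounds, the density is at most $(2/3)^{2b}<2^{-b}$, so it is zero. The port graph is now complete, and its number of inner vertices is at most
\[
 g+2t\lceil\log_2(2b)\rceil=\frac{t^2}{2\log_2 3}+O(t\log t).
\]

\paragraph{Search.}
There are $2^{O(t^4)}$ port graphs with $t$ ports and at most this many inner vertices, and each has $2^{O(t^2)}$ patterns. Enumerate them in increasing order of size, tabulate their effects, and stop at the first complete one.\qed

\end{document}
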